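\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\hu}{\hat u}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\title{Homogeneous third-order Hamiltonian operators\\
and Gram matrices of parallel vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ferapontov, Pavlov and Vitolo proved that non-degenerate homogeneous
third-order Hamiltonian operators with $n$ components correspond to quadratic
line complexes in $\mathbb{P}^n$ whose normal form has rank $n$. We give a
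short proof that starts from the Jacobi identity and assumes neither Potemin's
equations nor their solution by Balandin and Potemin. The Jacobi identity
forces the Christoffel symbols of a metric connection to be parallel vector
fields. The complex is then obtained explicitly as a Gram matrix.
\\[1mm]
\noindent MSC 2020: 37K06, 37K10, 37K25.
\\[1mm]
\noindent Keywords: Hamiltonian Operator, Metric Connection, Gram Matrix,
Quadratic Complex, Monge Metric.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this note is the class of third-order operators
\begin{equation}\label{J}
  J^{ij}=D\left(g^{ij}D+c^{ij}_k u^k_x\right)D,\qquad D=\frac{d}{dx}.
\end{equation}
The coefficients depend on a point $u=(u^1,\dots,u^n)$ of a connected open set
$U\subset W$. They are smooth if $W=\mathbb{R}^n$ and holomorphic if
$W=\mathbb{C}^n$. One calls $J$ Hamiltonian if
\[
  \{F,G\}=\int\frac{\delta F}{\delta u^i}\,J^{ij}\,\frac{\delta G}{\delta u^j}\,dx
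\]
is a Poisson bracket. This forces $g^{ij}$ to be symmetric. Throughout, $g^{ij}$
is assumed symmetric and non-degenerate, $g_{ij}$ denotes its inverse, and
$c_{ijk}=g_{iq}g_{jp}c^{pq}_k$. Homogeneous Hamiltonian operators go back to
Dubrovin and Novikov \cite{DN}. By the work of Doyle \cite{Doyle} and Potemin
\cite{GP}, every non-degenerate one of order three takes the form (\ref{J}) in
suitable local coordinates; see \cite{CV} for a recent proof covering all
orders.

Ferapontov, Pavlov and Vitolo \cite{FPV} recognised $g=g_{ij}du^idu^j$ as the
Monge metric of a quadratic line complex. In \cite[Theorem 4.2]{FPV1} they
determined the complexes that arise from operators (\ref{J}).

\medskip
\noindent{\bf Parametrisation theorem \cite{FPV1}}: {\it Let $\dim V=n+1$.
Hamiltonian operators (\ref{J}) correspond bijectively to those forms
$Q\in S^2(\Lambda^2V^*)$ with non-degenerate Monge metric which have rank $n$
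and are annihilated by the wedge product $S^2(\Lambda^2V^*)\to\Lambda^4V^*$.
Projective equivalence classes of operators correspond to $SL(V)$-orbits.}
\medskip

The existing proof has three stages. First, the Hamiltonian property is
converted into Potemin's equations \cite{GP},
\begin{equation}\label{Pot}
\begin{gathered}
  g_{ij,k}=-c_{ijk}-c_{jik},\qquad c_{ijk}=-c_{ikj},\qquad
  c_{ijk}+c_{jki}+c_{kij}=0,\\
  c_{ijk,l}=-g^{pq}c_{pil}c_{qjk}.
\end{gathered}
\end{equation}
A coordinate derivation, for a wider nonlocal class, is given in \cite{CFPV}.
Second, this nonlinear system is integrated. According to Balandin and Potemin
\cite{BP}, its solutions are
$g_{ij}=\phi_{\beta\gamma}\psi^\beta_i\psi^\gamma_j$, with $\phi$ constant and
$\psi$ a coframe of degree one in $u$ whose coefficients obey skew-symmetry
conditions and two families of quadratic relations. Third, in \cite{FPV1}
these relations are identified with the vanishing of a $4$-form.

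We replace the second and third stages by one observation. The last equation
in (\ref{Pot}) says that $\nabla_{e_j}e_k$ are \emph{parallel vector fields}
of a metric connection $\nabla$, where $e_k=\partial/\partial u^k$. Then the
fields $e_k-u^j\nabla_{e_j}e_k$ are parallel too. The Gram matrix of all these
fields is therefore constant, and it has rank $n$ because they span an
$n$-dimensional space. This matrix is $Q$. No differential equation has to be
solved, and no compatibility condition has to be checked. The same connection
shortens the first stage, since it puts the Jacobi identity in the one-line
form (\ref{T1}).

The connection itself is known. Its flatness is due to \cite{BP} (see also
\cite{CC}), and the equation $\nabla g=0$ appears in \cite{CFPV}. What we add
is the Gram matrix construction and the covariant treatment of the Jacobi
identity. The only result on Hamiltonian operators used in the proof is the
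textbook criterion (\ref{crit}).

Section \ref{sec:ex} contains two examples, and Section \ref{sec:nf} fixes the
linear algebra. The Jacobi identity is analysed in Section \ref{sec:jac}. The
parametrisation is stated in full and proved in Section \ref{sec:main}.

\section{Examples}\label{sec:ex}

Here $n=3$, $p^{ij}=u^idu^j-u^jdu^i$ and $p^{4i}=du^i$ for $i,j\le3$. The
examples are not used in the proofs.

\medskip
\noindent{\bf Example 1: the WDVV operator.} The third-order Hamiltonian
structure of the equation $f_{ttt}=f_{xxt}^2-f_{xxx}f_{xtt}$
(see \cite[Example 5]{FPV1}) has the metric
\[
  g_{ij}=\begin{pmatrix}-2u^2&u^1&1\\ u^1&1&0\\ 1&0&0\end{pmatrix},
\]
and its non-zero coefficients $c^{ij}_k$ are $c^{23}_1=-1$, $c^{33}_1=u^1$,
$c^{33}_2=1$. The connection defined by (\ref{conn}) below has
$\nabla_{e_1}e_2=-\nabla_{e_2}e_1=e_3$, all other $\nabla_{e_j}e_k$ being zero.
The parallel fields attached to $p^{41},p^{42},p^{43},p^{12}$ are
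\[
  e_1+u^2e_3,\qquad e_2-u^1e_3,\qquad e_3,\qquad e_3.
\]
Their scalar products are the coefficients of the rank $3$ form
$Q=(p^{42})^2+2p^{41}(p^{43}+p^{12})$, which expands to $g_{ij}du^idu^j$.

\medskip
\noindent{\bf Example 2: a degenerate metric.} The form
$(p^{12})^2+(p^{13})^2+(p^{23})^2$ has rank $3$ and zero image in
$\Lambda^4V^*$, but the vector $u^ie_i$ lies in the kernel of its Monge metric.
Such forms define no operator and are discarded in \cite{FPV1} as well. This is
why we mention non-degeneracy explicitly in the theorem.

\section{Normal form of a quadratic complex}\label{sec:nf}

Let $e_1,\dots,e_n$ be the standard basis of $W$. Form $V$ by adjoining a
further basis vector $e_{n+1}$, and put $\hu=u+e_{n+1}$. Bold letters denote
vectors of $W$, also regarded as constant vector fields on $U$. For each $u$,
\begin{equation}\label{split}
  \Lambda^2V=(\hu\wedge W)\oplus\Lambda^2W.
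\end{equation}
A symmetric bilinear form $Q$ on $\Lambda^2V$ defines a quadratic complex, which
consists of the lines $v_1\wedge v_2$ with $Q(v_1\wedge v_2,v_1\wedge v_2)=0$.
We associate with $Q$ the functions
\begin{equation}\label{gc}
  g_{ij}=Q(\hu\wedge e_i,\hu\wedge e_j),\qquad
  c_{ijk}=Q(\hu\wedge e_i,e_j\wedge e_k).
\end{equation}
The first of these is the \emph{Monge metric} of $Q$. Set
\[
  Q^\wedge(v_0,v_1,v_2,v_3)=Q(v_0\wedge v_1,v_2\wedge v_3)
  +Q(v_0\wedge v_2,v_3\wedge v_1)+Q(v_0\wedge v_3,v_1\wedge v_2).
\]
For the square $Q=\omega\otimes\omega$ of a $2$-form this equals
$\frac12\,\omega\wedge\omega$. Squares span $S^2(\Lambda^2V^*)$, so $Q^\wedge$
is always a $4$-form, and $Q\mapsto2Q^\wedge$ is the wedge product map.

\begin{definition}[\cite{FPV1}]
We call $Q$ a \emph{normal form} if $Q^\wedge=0$.
\end{definition}

A $4$-form $\Omega$, viewed as a symmetric form on $\Lambda^2V$, is a
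Pl\"ucker relation and satisfies $\Omega^\wedge=3\Omega$. Hence
$Q-\frac13Q^\wedge$ is a normal form with the same complex and the same Monge
metric as $Q$. Normal forms are algebraic curvature tensors, and in that
language the next lemma is well known; compare \cite{MMS}.

\begin{lemma}\label{unique}
A normal form is determined by its Monge metric on any non-empty open set.
\end{lemma}

\begin{proof}
Differentiating (\ref{gc}) gives $g_{ij,k}=c_{jki}+c_{ikj}$. The cyclic sum of
$c_{ijk}$ is $Q^\wedge(\hu,e_i,e_j,e_k)=0$, so $3c_{ijk}=g_{ik,j}-g_{ij,k}$.
Moreover, $Q(e_l\wedge e_i,e_j\wedge e_k)=c_{ijk,l}$. Thus $g$ determines all
blocks of $Q$ with respect to (\ref{split}).
\end{proof}

\section{Covariant form of the Jacobi identity}\label{sec:jac}

Given an operator (\ref{J}), write $\ip{\cdot}{\cdot}$ for the metric $g_{ij}$,
and define a connection on $U$ by
\begin{equation}\label{conn}
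  \nabla_{e_k}e_j=\Gamma^s_{kj}e_s,\qquad \Gamma^s_{kj}=-g_{ji}c^{is}_k.
\end{equation}
Then $J=D\,g^{-1}\nabla_x\,D$, where $\nabla_x$ is the covariant derivative of
covectors along the curve $u(x)$. Operators (\ref{J}) are thus the same as pairs
$(g,\nabla)$. For constant vector fields put
\[
  \Gamma(\vb,\vc)=\nabla_{\vb}\vc,\qquad
  E(\va,\vb,\vc)=\nabla_{\va}\nabla_{\vb}\vc .
\]
At each point these expressions are multilinear, and on non-constant arguments
we evaluate them pointwise. Constant fields commute, so the curvature of
$\nabla$ is
\begin{equation}\label{curv}
  R(\va,\vb)\vc=E(\va,\vb,\vc)-E(\vb,\va,\vc).
\end{equation}

\begin{proposition}\label{ham}
Operator (\ref{J}) is Hamiltonian exactly when $\nabla g=0$ and, for all
$\va,\vb,\vc\in W$,
\begin{itemize}
\item[(i)] $\Gamma(\vb,\vc)=-\Gamma(\vc,\vb)$;
\item[(ii)] $\cyc\ip{\va}{\Gamma(\vb,\vc)}=0$;
\item[(iii)] the vector field $\Gamma(\vb,\vc)$ is parallel, that is, $E=0$.
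\end{itemize}
\end{proposition}

Under (i), formula (\ref{conn}) gives
\begin{equation}\label{cG}
  c_{ijk}=\ip{e_i}{\Gamma(e_j,e_k)},
\end{equation}
so these conditions are Potemin's equations (\ref{Pot}) without indices.

\begin{proof}[Proof of Proposition \ref{ham}]
The operator $J$ is skew-adjoint if and only if its middle factor is. This means
$g^{ij}_{,k}=c^{ij}_k+c^{ji}_k$, which is $\nabla g=0$. Assume this from now on.

For a skew-adjoint operator it suffices to test the Jacobi identity on linear
functionals $\int\xi_i(x)u^i\,dx$, because second variations cancel
\cite[Section 7.1]{Olver}. Thus $J$ is Hamiltonian if and only if
\begin{equation}\label{crit}
  T:=-\cyc\delta_{J\zeta}\int\xi_i\,J^{ij}\eta_j\,dx=0
\end{equation}
for all curves $u(x)$ in $U$ and all compactly supported
$\xi(x),\eta(x),\zeta(x)$. Here $\delta_v$ is the derivative at $t=0$ under the
variation $u\mapsto u+tv$, with $\xi,\eta,\zeta$ held fixed.

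\medskip
\noindent{\bf Step 1: a formula for $T$.} A prime will denote the ordinary,
componentwise $x$-derivative. Introduce the vector fields along the curve
\[
  (A,B,C)=(g^{-1}\xi',\,g^{-1}\eta',\,g^{-1}\zeta'),\qquad
  (X,Y,Z)=(\nabla_xA,\nabla_xB,\nabla_xC).
\]
Then $J\zeta=Z'$ and $-\int\xi_iJ^{ij}\eta_j\,dx=\int\ip{A}{\nabla_xB}\,dx$.
Under the variation, $\ip{A}{\vb}=\xi'(\vb)$ does not depend on $t$. Hence
$\ip{\nabla_tA}{\vb}=-\ip{A}{\Gamma(v,\vb)}$, and likewise for $B$. Using
$\nabla_t\nabla_x=\nabla_x\nabla_t+R(v,u')$ and one integration by parts, we
find
\begin{align*}
  \delta_v\int\ip{A}{\nabla_xB}\,dx
  &=\int\Big(\ip{\nabla_tA}{Y}-\ip{X}{\nabla_tB}+\ip{A}{R(v,u')B}\Big)dx\\
  &=\int\Big(-\ip{A}{\Gamma(v,Y)}+\ip{B}{\Gamma(v,X)}+\ip{A}{R(v,u')B}\Big)dx.
\end{align*}
Put $v=Z'$. In the cyclic sum, $\ip{B}{\Gamma(Z',X)}$ may be replaced by
$\ip{A}{\Gamma(Y',Z)}$. Therefore
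\begin{equation}\label{T1}
  T=\cyc\int\ip{A}{\Gamma(Y',Z)-\Gamma(Z',Y)+R(Z',u')B}\,dx.
\end{equation}

\medskip
\noindent{\bf Step 2: sufficiency.} Suppose that (i) and (ii) hold. By (i) and
the Leibniz rule,
\[
  \Gamma(Y',Z)-\Gamma(Z',Y)=\Gamma(Y',Z)+\Gamma(Y,Z')
  =\nabla_x\big(\Gamma(Y,Z)\big)-E(u',Y,Z).
\]
After integration by parts, the term with $\nabla_x$ contributes
$-\cyc\int\ip{X}{\Gamma(Y,Z)}\,dx$ to $T$. This is zero by (ii), so
\begin{equation}\label{T2}
  T=\cyc\int\ip{A}{R(Z',u')B-E(u',Y,Z)}\,dx.
\end{equation}
If also $E=0$, then $R=0$ by (\ref{curv}), and $T=0$.

\medskip
\noindent{\bf Step 3: necessity.} Suppose that $T$ vanishes identically. We use
the usual argument with leading symbols. Fix the curve, and consider an
integrand for $T$ in which $A,B,C$ carry at most $m$ derivatives in total. Its
symbol $\sigma$ is obtained by keeping the terms with exactly $m$ derivatives
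and replacing $A^{(r)},B^{(r)},C^{(r)}$ by $\lambda^r\va,\mu^r\vb,\nu^r\vc$.
For instance, $Y$ becomes $\mu\vb$ and $Z'$ becomes $\nu^2\vc$. Then
\[
  \sigma=0\quad\text{whenever}\quad\lambda+\mu+\nu=0.
\]
Indeed, integrate by parts until $\xi$ carries no derivative. The coefficient of
$\xi$ is a bidifferential operator in $\eta,\zeta$, which must vanish. With
vectors and covectors identified by $g$, its part of order $m+3$ is
$\lambda\mu\nu\,\sigma$ evaluated at $\lambda=-\mu-\nu$. The factor
$\lambda\mu\nu$ is a non-zero polynomial on this plane and can be cancelled.

For (\ref{T1}) we have $m=3$. The curvature term has lower order, and
\[
  \sigma=\cyc\mu\nu\,\ip{\va}{\mu\,\Gamma(\vb,\vc)-\nu\,\Gamma(\vc,\vb)},
\]
where $(\va,\lambda),(\vb,\mu),(\vc,\nu)$ are permuted cyclically. The choice
$(\lambda,\mu,\nu)=(0,1,-1)$ gives (i). On the plane $\lambda+\mu+\nu=0$ the
symbol then equals $-\lambda\mu\nu\cyc\ip{\va}{\Gamma(\vb,\vc)}$, which gives
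(ii).

Formula (\ref{T2}) is now valid. It has $m=2$ and, with $\vw=u'(x)$ an arbitrary
vector,
\[
  \sigma=\cyc\ip{\va}{\nu^2R(\vc,\vw)\vb-\mu\nu\,E(\vw,\vb,\vc)}.
\]
The same choice $(0,1,-1)$ gives
\[
  \ip{\va}{R(\vc,\vw)\vb+E(\vw,\vb,\vc)}+\ip{\vc}{R(\vb,\vw)\va}=0.
\]
As $\nabla$ is metric, the last term is $-\ip{\va}{R(\vb,\vw)\vc}$. Thus
$E(\vw,\vb,\vc)+R(\vc,\vw)\vb-R(\vb,\vw)\vc=0$. Substitute (\ref{curv}) and use
the skew-symmetry of $E$ in its last two arguments to get
\[
  2E(\vw,\vb,\vc)+S=0,\qquad
  S=E(\vw,\vb,\vc)+E(\vb,\vc,\vw)+E(\vc,\vw,\vb).
\]
Summing over the cyclic permutations of $\vw,\vb,\vc$ gives $5S=0$. Hence $E=0$.
\end{proof}

\section{Complexes as Gram matrices}\label{sec:main}

We can now prove the parametrisation theorem of \cite{FPV1}.

\begin{theorem}\label{main}
Formulae (\ref{gc}) define a bijection between Hamiltonian operators (\ref{J})
on $U$ and forms $Q\in S^2(\Lambda^2V^*)$ such that
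\[
  \operatorname{rank}Q=n,\qquad Q^\wedge=0,
\]
and the Monge metric of $Q$ is non-degenerate on $U$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $J$ be Hamiltonian. By (\ref{split}) and (i), for each $u\in U$ there is a
surjective linear map $\pi_u\colon\Lambda^2V\to W$ with
\[
  \pi_u(\hu\wedge\vb)=\vb,\qquad \pi_u(\va\wedge\vb)=\Gamma(\va,\vb).
\]
For every fixed $p\in\Lambda^2V$ the vector field $\pi(p)\colon u\mapsto\pi_u(p)$
is parallel. For $p=\va\wedge\vb$ this is (iii). For
$p=e_{n+1}\wedge\vb=\hu\wedge\vb-u\wedge\vb$ it follows from (iii) as well:
\[
  \nabla_{\vw}\,\pi(p)=\nabla_{\vw}\big(\vb-u^j\,\Gamma(e_j,\vb)\big)
  =\Gamma(\vw,\vb)-\Gamma(\vw,\vb)=0.
\]
Since $\nabla g=0$ and $U$ is connected, the Gram form
\[
  Q(p,q)=\ip{\pi(p)}{\pi(q)}
\]
does not depend on $u$. It has rank $n$, because $\pi_u$ is surjective and $g$
is non-degenerate. It satisfies (\ref{gc}) by the definition of $\pi$ and
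(\ref{cG}). Finally, (ii) reads $Q^\wedge(\hu,\va,\vb,\vc)=0$. As $\hu$ and $W$
span $V$, the contraction of the $4$-form $Q^\wedge$ with $\hu$ is zero. The
vectors $\hu$, $u\in U$, span $V$, so $Q^\wedge=0$.

Conversely, let $Q$ be as in the theorem. It induces a form $\phi$ on the
$n$-dimensional space $N=\Lambda^2V/\ker Q$. The map
\[
  \psi_u\colon W\to N,\qquad \psi_u(\vb)=[\hu\wedge\vb],
\]
pulls $\phi$ back to the non-degenerate Monge metric $g$, so it is an
isomorphism. Let $\nabla=\psi^{-1}\circ d\circ\psi$. Then $\nabla g=0$ because
$\phi$ is constant, and
\[
  \psi\big(\Gamma(\va,\vb)\big)=\partial_{\va}[\hu\wedge\vb]=[\va\wedge\vb].
\]
The right-hand side is skew-symmetric and constant, which gives (i) and (iii).
Also $\ip{\va}{\Gamma(\vb,\vc)}=Q(\hu\wedge\va,\vb\wedge\vc)$, so $Q^\wedge=0$
gives (ii). By Proposition \ref{ham} the operator of the pair $(g,\nabla)$ is
Hamiltonian, and by (\ref{cG}) its coefficients are (\ref{gc}).

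Formulae (\ref{gc}) determine $J$ from $Q$, and by Lemma \ref{unique} they
determine $Q$ from $J$.
\end{proof}

In particular, the coefficients of $J$ are rational, and $J$ extends to the
complement of the singular variety $\det g_{ij}=0$. For $M\in SL(V)$ define a
projective map $u\mapsto\tilde u$ and an affine function $l$ by
$M\hu=l(u)(\tilde u+e_{n+1})$. Following \cite{FPV,FPV1}, two operators are
\emph{projectively equivalent} if their metrics are related by
$\tilde g=g/l^4$ under such a map.

\begin{corollary}\label{orbits}
Two Hamiltonian operators (\ref{J}) are projectively equivalent if and only if
their forms lie in one $SL(V)$-orbit.
\end{corollary}

\begin{proof}
We have $M(\hu\wedge du)=l^2\,(\tilde u+e_{n+1})\wedge d\tilde u$. So $g/l^4$,
written in the coordinates $\tilde u$, is the Monge metric of the normal form
$Q(M^{-1}\cdot\,,M^{-1}\cdot)$. By Lemma \ref{unique}, $\tilde g=g/l^4$ holds
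exactly when $\tilde Q=Q(M^{-1}\cdot\,,M^{-1}\cdot)$.
\end{proof}

If $\det M$ is left free, the same proof gives $GL(V)$-orbits. Over $\mathbb{C}$
this only adds constant rescalings of $Q$, which do not change the complex.

\section{Concluding remarks}

The proof is the same for all $n$, over both $\mathbb{R}$ and $\mathbb{C}$.
It relates to the other results of \cite{BP,FPV1} as follows.

\begin{itemize}
\item The results of Balandin and Potemin quoted in the Introduction become
consequences. Flatness of $\nabla$ follows from (\ref{curv}) and (iii). In a
basis of $N$, the identity $g=\psi^*\phi$ is their factorisation.

\item The statement that the singular variety is a double hypersurface of degree
$n-1$ \cite[Theorem 4.1]{FPV1} now follows by the argument given there. We have
$\det g=\det\phi\,(\det\psi)^2$. The part of $\psi_u$ that is linear in $u$,
namely $\vb\mapsto[u\wedge\vb]$, annihilates $u$. Hence $\deg\det\psi\le n-1$,
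and any deficit in degree is made up by the hyperplane at infinity.

\item The lists of canonical forms for $n\le4$ in \cite{FPV1} are an application
of Theorem \ref{main} and Corollary \ref{orbits}. They also use the
classification of $n$-dimensional spaces of $2$-forms on $V$, and we have not
revisited them.
\end{itemize}

\end{document}
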